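\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Monomorphy and symmetry in Steiner systems and relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure on $n$ points is \emph{$(n-k)$-monomorphic} if deleting $k$ points always leaves the same isomorphism type. This happens whenever the automorphism group is transitive on $k$-element sets. For $k=2$, Bouaziz, Couceiro and Pouzet asked whether it can happen in any other way in a Steiner triple system. We prove that for large $n$ it cannot, in Steiner systems of any fixed strength and any block size. The large triple systems in question are therefore the projective, affine and Netto systems. More generally, for fixed $k\geq 2$ and bounded arity, every large $(n-k)$-monomorphic relational structure is either $(k+1)$-monomorphic or has an automorphism group transitive on $k$-element sets. For large $n$, this extends Jean's theorem on tournaments to all arities. As an application, we prove that a large $(k+1)$-uniform hypergraph is $(n-k)$-monomorphic only when its group is transitive on $k$-element sets.
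\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a relational structure on a set $V$ of $n$ points, that is, a family of relations on $V$. It has \emph{arity at most $r$} if each of its relations does. Write $M[A]$ for the structure induced on $A\subseteq V$ and put $M-J=M[V\setminus J]$. When $|J|=k$, we call $M-J$ a \emph{$k$-card} of $M$. The structure is \emph{$s$-monomorphic} if all of its induced substructures on $s$ points are isomorphic. Thus $(n-k)$-monomorphy says that all $k$-cards are isomorphic.

There are two evident sources of this property. The group $\Aut(M)$ may be \emph{$k$-homogeneous}, meaning transitive on the $k$-subsets of $V$. Or $M$ may be \emph{chainable}, meaning that for some linear order on $V$ every order-preserving bijection between subsets is an isomorphism of the induced structures. A linear order is chainable and has no non-trivial automorphism.

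Pouzet showed that an $(n-k)$-monomorphic structure with $n\geq 2k$ is $k$-monomorphic \cite{pouzet76}. Frasnay showed that a large $s$-monomorphic relation is chainable once $s$ is large in terms of its arity \cite{frasnay}. So the interesting values of $k$ are the small ones, and for these the question is: when do isomorphic cards force symmetry?

For graphs the answer is immediate, because a card shows how to replace the missing point.

\begin{ex}
Suppose that all $1$-cards of a graph are isomorphic. They have the same number of edges, so the graph is regular, say of degree $d$. The neighbours of a deleted vertex are the vertices of degree $d-1$ in its card. Hence every isomorphism between cards extends to an automorphism, and the graph is vertex-transitive.
\end{ex}

Tournaments are harder. Jean \cite{jean}, and later Pouzet \cite{pouzet78}, proved that an $(n-2)$-monomorphic tournament with $n\geq5$ is either a linear order or arc-transitive; a spectral version is given in \cite{bstz}. The case $k=1$, posed by Kotzig in 1973, has just been settled by Ma and Yang \cite{mayang}.

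In higher arity a card can have very many completions. If two points $a,b$ are deleted from a Steiner triple system, the pairs that are no longer covered form disjoint even cycles. The roles of $a$ and $b$ can be exchanged on any collection of these cycles, and the result is again a Steiner triple system. Bouaziz, Couceiro and Pouzet met this situation in their study of the Boolean functions that are join-irreducible for identification of variables \cite{bcp}. They showed that the function attached to a Steiner system is join-irreducible exactly when all $2$-cards of the system are isomorphic. They asked whether, for triple systems, this forces a $2$-homogeneous automorphism group.

We answer their question affirmatively for all sufficiently large $n$, and for every block size, in Theorem \ref{steinerthm}. The same method applies to arbitrary structures. Theorem \ref{mainthm} says that for $k\geq2$, a large $(n-k)$-monomorphic structure of bounded arity is $(k+1)$-monomorphic unless its group is $k$-homogeneous. For tournaments and $k=2$ this is the conclusion of Jean's theorem. Both results need $n$ to be large, so finitely many orders remain open in the question from \cite{bcp}.

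Steiner systems have more regularity from the outset, and we treat them first, in \S\ref{steinersec}. The counting argument given there is stated so that it can be used again in \S\ref{relsec}, where we show that monomorphy supplies the regularity that it needs.

\begin{rmk}
We do not try to determine which completions of a card are isomorphic to $M$. If many cards had an unexpected such completion, we could replace points repeatedly and obtain exponentially many embeddings of one large substructure into $M$. On the other hand, an embedding is typically determined by its values on a small set. The comparison of an exponential count with a bound on isomorphisms goes back to the work of Lov\'asz and M\"uller on edge reconstruction \cite{lovasz}, \cite{muller}. The use of a random set to distinguish all points comes from Babai's work on primitive groups \cite{babai}.
\end{rmk}

Each section ends with explicit consequences and a remark on what is left open. Only Corollaries \ref{stscor} and \ref{fourcor} use the classification of finite simple groups.

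\section{Monomorphy of Steiner systems}\label{steinersec}

A \emph{Steiner system} $S(t,m,n)$, where $2\leq t<m<n$, is a family $\St$ of $m$-subsets of $V$, called blocks, such that every $t$-set lies in exactly one block. Its card $\St-J$ consists of the points outside $J$ and the blocks disjoint from $J$. We will study $\St$ through the $(t+1)$-sets that lie in its blocks.

Throughout, $k\geq2$, $t\geq 2$, $r$ and $K$ are fixed. Implied constants depend only on these, and $n$ is assumed large in terms of them. We abbreviate $T\cup\{a\}$ to $T+a$.

\begin{defn}
In this paper a \emph{$t$-design} is a family $\D$ of $(t+1)$-subsets of $V$ such that every $t$-set lies in exactly $\lambda$ members, where $0<\lambda\leq (n-t)/2$. The \emph{link} of $a\in V$ is
\[ L_a=\{T\subseteq V\setminus\{a\} : |T|=t,\ T+a\in\D\}.\]
\end{defn}

Put $\rho=\lambda/n\leq 1/2$. Every $t$-set lies in exactly $\lambda$ links. Double counting shows that all links have the same size $\ell$, and that
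\begin{equation}\label{counteq}
\ell=\rho\binom nt,\qquad \sum_{b\neq a}|L_a\cap L_b|=(\lambda-1)\ell .
\end{equation}
Since $t\geq2$, all pairs of points lie in equally many members of $\D$. Therefore each $x\neq a$ lies in $t\ell/(n-1)$ members of $L_a$, and for any $X\subseteq V$,
\begin{equation}\label{meeteq}
|\{T\in L_a : T\cap X\neq\emptyset\}|\leq \frac{t\ell\,|X|}{n-1}.
\end{equation}

\begin{defn}
The design $\D$ is \emph{$K$-balanced} if $\bigl||L_a\cap L_b|-\rho\ell\bigr|\leq K\ell/n$ for all $a\neq b$. A structure $M$ \emph{carries} $\D$ if $A\in\D$ and $M[A]\cong M[B]$ imply $B\in\D$.
\end{defn}

A \emph{copy} of $M$ is a structure on the same set $V$ that is isomorphic to $M$. If $M$ carries $\D$, each copy $N$ carries a corresponding design $\D(N)$, consisting of the sets $B$ with $N[B]\cong M[A]$ for some $A\in\D$. Every isomorphism $N\to M$ takes $\D(N)$ to $\D$. Whether $B$ belongs to $\D(N)$ depends only on $N[B]$.

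\begin{lem}\label{steinerlem}
Let $\St$ be an $S(t,m,n)$. Let $M$ have one relation, which holds of $t+1$ distinct points when they lie in a block. Then:
\begin{enumerate}
\item[(a)] $\Aut(M)=\Aut(\St)$;
\item[(b)] $M$ carries a $1$-balanced $t$-design;
\item[(c)] if $|J|=|J'|\leq t$, every isomorphism $\St-J\to\St-J'$ is an isomorphism $M-J\to M-J'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\D$ be the family of $(t+1)$-sets that lie in a block.

(a). The block through a $t$-set $T$ consists of $T$ and the points $x$ with $T+x\in\D$.

(b). Each $t$-set lies in $\lambda=m-t$ members of $\D$. Two distinct blocks share at most $t-1$ points, so $n\geq 2m-t+1$ and $\lambda\leq(n-t)/2$. The number $|L_a\cap L_b|$ is $\binom{m-2}{t}$ times the number of blocks through $a$ and $b$, which does not depend on the pair. By \eqref{counteq} it equals $(\lambda-1)\ell/(n-1)$, and this differs from $\rho\ell$ by at most $\ell/n$.

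(c). Let $A\subseteq V\setminus J$ have size $t+1$. We claim that $A\in\D$ if and only if either $A$ lies in a block of $\St-J$ or none of its $t$-subsets does. The forward implication is clear. Conversely, suppose that each of the $t+1$ subsets of size $t$ lies in a block meeting $J$. As $|J|\leq t$, the blocks of two of these subsets contain the same point of $J$. They also share $t-1$ points of $A$, so they coincide and contain $A$. This proves the claim, which describes $M-J$ in terms of $\St-J$.
\end{proof}

We need three facts about a $K$-balanced $t$-design $\D$. The first says that any two points can be told apart in many ways. Put $\varepsilon=1/(10t^2)$.

\begin{lem}\label{seplem}
If $a\neq b$ and $|S|\leq\varepsilon n$, then $L_a\setminus L_b$ has at least $\varepsilon n$ pairwise disjoint members that avoid $S\cup\{a,b\}$.
\end{lem}
\begin{proof}
By balance, $|L_a\setminus L_b|\geq\ell/3$. Choose members one at a time. While fewer than $\varepsilon n$ have been chosen, the set to be avoided has size at most $\varepsilon n+2+t\varepsilon n\leq (n-1)/(4t)$. By \eqref{meeteq} it meets at most $\ell/4$ members of $L_a$, so another choice is available.
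\end{proof}

The second says that a link is rarely covered by a few others.

\begin{lem}\label{coverlem}
For each $a\in V$, all but $O(n^{k-1})$ of the $k$-sets $J$ satisfy
\begin{equation}\label{covereq}
\Bigl|L_a\setminus\bigcup_{b\in J}L_b\Bigr|\geq 4^{-k}\ell .
\end{equation}
\end{lem}
\begin{proof}
In the Euclidean space of real functions on $t$-sets, let $v_b$ be the indicator of $L_b$ minus the constant $\rho$. By \eqref{counteq}, $\langle v_b,v_c\rangle=|L_b\cap L_c|-\rho\ell$. In each row of this Gram matrix the absolute values sum to at most $(K+1)\ell$, so the same number bounds its eigenvalues. Hence, for every vector $x$,
\[\sum_b\langle x,v_b\rangle^2\leq(K+1)\ell\,\|x\|^2 .\]
Let $x$ be the indicator of a family $\mathcal A$ with $|\mathcal A|\geq4^{-k}\ell$. If $|\mathcal A\setminus L_b|<|\mathcal A|/4$, then $\langle x,v_b\rangle>|\mathcal A|/4$. So there are at most $16(K+1)4^k$ such points $b$.

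Now start from $L_a$ and remove $L_{b_1},\ldots,L_{b_k}$ in turn. At each step all but $O(1)$ choices of the next point leave at least a quarter of what remains. Thus \eqref{covereq} fails for only $O(n^{k-1})$ sequences.
\end{proof}

The third bounds the number of partial symmetries. An \emph{embedding} of $\D-S$ is an injection $\sigma:V\setminus S\to V$ such that $A\in\D$ if and only if $\sigma(A)\in\D$, for all $(t+1)$-sets $A\subseteq V\setminus S$.

\begin{lem}\label{emblem}
If $|S|\leq\varepsilon n$, then $\D-S$ has at most $\exp\bigl(O(n^{1-1/t}\log^2n)\bigr)$ embeddings.
\end{lem}
\begin{proof}
Say that $X\subseteq V$ \emph{separates} if, for all $a\neq b$ in $V$, some member of $L_a\setminus L_b$ is contained in $X\setminus\{a,b\}$. Form $B\subseteq V\setminus S$ by keeping each point independently with probability $p=(3\log n/(\varepsilon n))^{1/t}$.

For a fixed embedding $\sigma$, the complement of its image has size $|S|$. Apply Lemma \ref{seplem} to this complement. The probability that $\sigma(B)$ fails to separate is then at most $n^2(1-p^t)^{\varepsilon n}\leq1/n$. By Markov's inequality, we can fix $B$ so that $|B|\leq4pn$ and $\sigma(B)$ separates for at least half of all embeddings $\sigma$.

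Suppose that $\sigma(B)$ separates and that an embedding $\sigma'$ agrees with $\sigma$ on $B$. For $x\notin S\cup B$ and every $t$-set $T\subseteq B$,
\[\sigma(T)+\sigma(x)\in\D\iff T+x\in\D\iff\sigma(T)+\sigma'(x)\in\D .\]
Hence $\sigma(x)=\sigma'(x)$. So there are at most $2n^{4pn}$ embeddings.
\end{proof}

We now name the cards whose isomorphisms do not all come from symmetries. For a permutation $\pi$ of $V$, write $\pi M$ for the image of $M$. We say that $\pi$ is \emph{supported on} $J$ if it fixes every point outside $J$.

\begin{defn}
A $k$-set $J$ is \emph{loose} in $M$ if some isomorphism from $M-J$ to a card $M-J'$ does not extend to an automorphism of $M$.
\end{defn}

\begin{lem}\label{looselem}
If $J$ is loose in $M$, there is a copy $N$ of $M$ such that $N-J=M-J$ and $N\neq\pi M$ for every $\pi$ supported on $J$.
\end{lem}
\begin{proof}
Take an isomorphism $M-J\to M-J'$ that extends to no automorphism. Extend it to a permutation $\theta$ of $V$ and put $N=\theta^{-1}M$. Then $N-J=M-J$. If $N=\pi M$ with $\pi$ supported on $J$, then $\theta\pi$ is an automorphism extending the given isomorphism, a contradiction.
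\end{proof}

Both of our theorems rest on the next proposition.

\begin{prop}\label{techprop}
Let $M$ have arity at most $r$ and carry a $K$-balanced $t$-design $\D$. Then the proportion $\beta$ of $k$-sets that are loose in $M$ is $O(n^{-1/(2t)}\log n)$.
\end{prop}
\begin{proof}
Let $\delta>0$ be a sufficiently small constant and put $s=\lfloor\delta\beta n\rfloor$. We may assume that $s\geq1$. We will find a set $S$ of size $ks$ such that $\D-S$ has at least $2^{\beta s/4}$ embeddings. Links $L_a$ always refer to the original design $\D$.

For each copy $N$ of $M$ and each $k$-set $J$ that is loose in $N$, fix a copy $N^J$ as in Lemma \ref{looselem}. For each $\pi$ supported on $J$, choose a tuple on which some relation of $N^J$ differs from that of $\pi N$. Let $W(N,J)$ be the set of entries of these tuples, so that $|W(N,J)|\leq r\cdot k!$. If $J$ is not loose in $N$, put $N^J=N$.

Given disjoint $k$-sets $J_1,\ldots,J_s$, with union $S$, define a copy $M_u$ for each binary word $u$ of length at most $s$. Start from $M_\emptyset=M$, and when $u$ has length $i-1$ put
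\[ M_{u0}=M_u,\qquad M_{u1}=(M_u)^{J_i}.\]
Step $i$ changes only tuples that meet $J_i$. In particular, $M_u-S=M-S$ for all $u$. Call a word $u$ of length $i-1<s$ \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(i)] $J_i$ is loose in $M_u$.
\item[(ii)] $J_j$ is disjoint from $W(M_u,J_i)$ for all $j>i$.
\item[(iii)] Inequality \eqref{covereq} holds for every $a\in J_i$ and every $J=J_j$ with $j>i$.
\end{enumerate}

Part I: (many words are good). Choose the sequence $J_1,\ldots,J_s$ uniformly at random, and fix $u$ of length $i-1$. The copy $M_u$ depends only on $J_1,\ldots,J_{i-1}$, and a proportion $\beta$ of all $k$-sets are loose in it. The proportion of $k$-sets that meet any given $ks$ points is at most $k^2s/n\leq\beta/2$. So (i) holds with probability at least $\beta/2$.

Condition on any $J_1,\ldots,J_i$ satisfying (i). Each later $J_j$ is uniformly distributed on a family containing at least half of all $k$-sets. By the bound on $|W(M_u,J_i)|$ and Lemma \ref{coverlem}, it violates (ii) or (iii) with probability $O(1/n)$. The probability that some later set does so is $O(\delta)$, and we take this to be at most $1/2$. Thus $u$ is good with probability at least $\beta/4$.

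Let $g_i$ be the proportion of words of length $i-1$ that are good. By averaging, we can fix $J_1,\ldots,J_s$ so that
\begin{equation}\label{goodeq} g_1+\cdots+g_s\geq\beta s/4 .\end{equation}
We also take $\delta$ small enough that $|S|\leq\varepsilon n$ and $t|S|/(n-1)<4^{-k}$.

Part II: (the two branches at a good word stay apart). Let $u$ be good, of length $i-1$, and let $w$ and $w'$ be words of length $s$ beginning with $u0$ and $u1$ respectively. We claim that no permutation $\pi$ supported on $S$ satisfies $\pi M_w=M_{w'}$.

For a word $v$ and a point $x\in S$, define the \emph{trace}
\[\tr_v(x)=\{T\subseteq V\setminus S: |T|=t,\ T+x\in\D(M_v)\}.\]
Traces have the following properties.
\begin{enumerate}
\item[(1)] For each $v$, distinct points of $S$ have distinct traces. This is Lemma \ref{seplem}, applied to $\D(M_v)$.
\item[(2)] The trace of $x\in J_j$ can change only at step $j$, and only if the $j$th letter is $1$. Until it changes, it consists of the members of $L_x$ that avoid $S$. This is because $T+x$ meets none of the other sets in the sequence.
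\item[(3)] If $x\in J_j$, then $\tr_v(x)\subseteq\bigcup_{b\in J_j}L_b$.
\end{enumerate}
To prove (3), it suffices by (2) to compare the copies just before and just after step $j$. A $t$-set $T\subseteq V\setminus S$ lies in exactly $\lambda$ members of each of their designs. The members $T+y$ with $y\notin J_j$ are the same in both, so the number with $y\in J_j$ is also the same. If $T+x$ is a member after the step, then some $T+b$ with $b\in J_j$ was a member before it. By (2), $T\in L_b$.

Now suppose that $\pi$ exists. It fixes $V\setminus S$ pointwise, so
\begin{equation}\label{traceeq}\tr_{w'}(\pi x)=\tr_w(x)\qquad\text{for all }x\in S.\end{equation}
We locate $\pi x$ in two cases.

Case 1: ($x\in J_j$ with $j<i$). The words $w$ and $w'$ have the same first $j$ letters, so $\tr_w(x)=\tr_{w'}(x)$ by (2). By \eqref{traceeq} and (1), $\pi x=x$.

Case 2: ($x\in J_i$). The $i$th letter of $w$ is $0$, so $\tr_w(x)$ consists of the members of $L_x$ that avoid $S$. Suppose that $\pi x\in J_j$ with $j>i$. By \eqref{traceeq} and (3), every member of $L_x\setminus\bigcup_{b\in J_j}L_b$ then meets $S$. There are at least $4^{-k}\ell$ such members by (iii), but fewer than $4^{-k}\ell$ members of $L_x$ meet $S$ by \eqref{meeteq}. This contradiction and Case 1 show that $\pi x\in J_i$.

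It follows that on $U=V\setminus\bigcup_{j>i}J_j$ the permutation $\pi$ agrees with a permutation $\pi_0$ supported on $J_i$. Steps after the $i$th change nothing inside $U$, so $M_w[U]=M_u[U]$ and $M_{w'}[U]=M_{u1}[U]$. Hence $\pi_0M_u$ and $M_{u1}$ agree on $U$. But $U$ contains $W(M_u,J_i)$ by (ii), and they disagree on that set. This proves the claim.

Part III: (counting embeddings). For each word $w$ of length $s$, choose an isomorphism $\theta_w:M_w\to M$ and let $\sigma_w$ be its restriction to $V\setminus S$. Since $M_w-S=M-S$, this is an embedding of $\D-S$. If $\sigma_w=\sigma_{w'}$, then $\theta_{w'}^{-1}\theta_w$ is supported on $S$ and takes $M_w$ to $M_{w'}$. By Part II, whenever the prefix $w_1\cdots w_{i-1}$ is good, this prefix and $\sigma_w$ together determine $w_i$.

Choose $w$ uniformly at random, and let $h$ denote Shannon entropy in bits. The chain rule gives
\[ s=h(\sigma_w)+\sum_{i=1}^s h(w_i\mid\sigma_w,w_1,\ldots,w_{i-1})\leq h(\sigma_w)+\sum_{i=1}^s(1-g_i).\]
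By \eqref{goodeq}, $h(\sigma_w)\geq\beta s/4$, so $\D-S$ has at least $2^{\beta s/4}$ embeddings. Since $s\geq\delta\beta n/2$, Lemma \ref{emblem} yields $\beta^2n=O(n^{1-1/t}\log^2n)$, as required.
\end{proof}

For Steiner systems this gives a statement that needs no monomorphy hypothesis.

\begin{thm}\label{mostthm}
Let $2\leq k\leq t$ and let $\St$ be any $S(t,m,n)$. For all but a proportion $O(n^{-1/(2t)}\log n)$ of the $k$-sets $J$, every isomorphism from $\St-J$ to a $k$-card of $\St$ extends to an automorphism. The implied constant depends only on $t$.
\end{thm}
\begin{proof}
Apply Proposition \ref{techprop}, with $r=t+1$ and $K=1$, to the structure of Lemma \ref{steinerlem}.
\end{proof}

\begin{thm}\label{steinerthm}
For each $t\geq2$ there is an $n_0$ with the following property. If $n\geq n_0$ and $2\leq k\leq t$, then the $k$-cards of an $S(t,m,n)$ are all isomorphic if and only if its automorphism group is $k$-homogeneous.
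\end{thm}
\begin{proof}
A $k$-homogeneous group makes all $k$-cards isomorphic. Conversely, for large $n$ at least one $k$-set $J$ has the property in Theorem \ref{mostthm}. For every $k$-set $J'$, an isomorphism $\St-J\to\St-J'$ then extends to an automorphism, which takes $J$ to $J'$.
\end{proof}

The Steiner triple systems with a $2$-homogeneous group are known \cite{keyshult}, \cite{ddst}. They are the systems of lines in the projective spaces over $\F_2$ and the affine spaces over $\F_3$, and the Netto systems, whose orders are the prime powers congruent to $7$ modulo $12$.

\begin{cor}\label{stscor}
A sufficiently large Steiner triple system has all of its $2$-cards isomorphic if and only if it is projective, affine or a Netto system.
\end{cor}

\begin{rmk}
The threshold $n_0$ can be computed from the proofs, but we have not tried to make it small. For each $t$ there are therefore at most finitely many exceptions to Theorem \ref{steinerthm}. We do not know whether there are any.
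\end{rmk}

\section{Monomorphy of relational structures}\label{relsec}

An arbitrary structure need not carry a design, and a design need not be balanced. We will obtain both properties from monomorphy. The first step is a case of Pouzet's lemma \cite{pouzet76}, whose short proof we include.

\begin{lem}\label{pouzetlem}
Let $M$ be $(n-k)$-monomorphic, with $n\geq2k+1$. If $M$ is not $(k+1)$-monomorphic, then it carries a $k$-design.
\end{lem}
\begin{proof}
The $(k+1)$-sets fall into at least two classes according to the isomorphism type of the induced structure. Choose a class $\D$ containing at most half of them. Let $d(I)$ be the number of members of $\D$ disjoint from $I$. For $|J|=k$, the number $d(J)$ depends only on the isomorphism type of $M-J$, so it is constant. If $|I|=i\leq k$, then
\[\sum_{J\supseteq I,\ |J|=k}d(J)=\binom{n-k-1-i}{k-i}\,d(I).\]
The binomial coefficient is non-zero, so $d(I)$ depends only on $i$. By inclusion and exclusion, every $k$-set lies in the same number $\lambda$ of members of $\D$. Our choice of $\D$ gives $0<\lambda\leq(n-k)/2$.
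\end{proof}

The second step uses the fact that a card records how much of the design has been removed from each $t$-set.

\begin{lem}\label{balancelem}
There is a constant $K$, depending only on $k\geq 2$ and $t$, such that every $t$-design carried by a large $(n-k)$-monomorphic structure is $K$-balanced.
\end{lem}
\begin{proof}
For a $k$-set $J$ and a $t$-set $T\subseteq V\setminus J$, let $\psi_J(T)$ be the number of $a\in J$ with $T\in L_a$. This equals $\lambda$ minus the number of members of $\D$ that contain $T$ and avoid $J$. Hence
\[ Q=\sum_{T\subseteq V\setminus J,\ |T|=t}\binom{\psi_J(T)}2\]
depends only on the isomorphism type of $M-J$, and so is independent of $J$.

Put $c(a,b)=|L_a\cap L_b|$. The sum $Q$ counts the members of $L_a\cap L_b$ that avoid $J$, over all pairs $\{a,b\}\subseteq J$. By \eqref{meeteq},
\begin{equation}\label{paireq}
\sum_{\{a,b\}\subseteq J}c(a,b)=Q+O(\ell/n)\qquad\text{for every $k$-set }J.
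\end{equation}
For each $a$, the mean of $c(a,b)$ over $b\neq a$ is $\rho\ell+O(\ell/n)$, by \eqref{counteq}. Averaging \eqref{paireq} over all $J$ therefore gives $Q=\binom k2\rho\ell+O(\ell/n)$.

Now fix $a\neq b$ and average \eqref{paireq} over the sets $J$ that contain them. Each of the other $\binom k2-1$ terms has mean $\rho\ell+O(\ell/n)$. Indeed, $0\leq c\leq\ell$, and excluding $a$ and $b$ from the range of a variable changes a mean by $O(\ell/n)$. Subtracting these terms leaves $c(a,b)=\rho\ell+O(\ell/n)$.
\end{proof}

\begin{lem}\label{allornonelem}
If $M-J\cong M-J'$ and $J$ is loose, then $J'$ is loose.
\end{lem}
\begin{proof}
Let $\sigma:M-J\to M-J'$ be an isomorphism, and let $\tau:M-J\to M-J''$ be one that extends to no automorphism. If both $\sigma^{-1}$ and $\tau\sigma^{-1}$ extended, then so would $\tau$.
\end{proof}

\begin{thm}\label{extthm}
Fix $k,t\geq2$ and $r$, and let $n$ be sufficiently large. If an $(n-k)$-monomorphic structure of arity at most $r$ carries a $t$-design, then every isomorphism between its $k$-cards extends to an automorphism.
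\end{thm}
\begin{proof}
By Lemma \ref{allornonelem}, either every $k$-set is loose or none is. The design is balanced by Lemma \ref{balancelem}, so Proposition \ref{techprop} excludes the first possibility.
\end{proof}

The design cannot be omitted from this statement.

\begin{ex}\label{holeex}
Let $q\geq5$ be prime. Give $\F_q$ the relation that holds of distinct points $a,b,c,d$ when
\[(a-c)(b-d)=-(a-d)(b-c),\]
that is, when their cross-ratio is $-1$. The affine group acts $2$-transitively on this structure, so all $2$-cards are isomorphic. The map $x\mapsto1/x$ is an automorphism of the card obtained by deleting $0$ and $1$. It does not extend: the relation holds of $(0,\frac13,\frac12,\frac14)$, but it holds of $(y,3,2,4)$ for no $y\in\F_q$. The missing image of $0$ is the point at infinity. Godsil and Kocay showed that deletion from a larger symmetric object likewise accounts for pairs of pseudosimilar vertices in graphs \cite{godsilkocay}.
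\end{ex}

\begin{thm}\label{mainthm}
For all $k\geq2$ and $r$ there is an $n_0$ with the following property. If $M$ is an $(n-k)$-monomorphic structure of arity at most $r$ on $n\geq n_0$ points, then $M$ is $(k+1)$-monomorphic or $\Aut(M)$ is $k$-homogeneous.
\end{thm}
\begin{proof}
If $M$ is not $(k+1)$-monomorphic, it carries a $k$-design by Lemma \ref{pouzetlem}. For any $k$-sets $J$ and $J'$ there is an isomorphism $M-J\to M-J'$. By Theorem \ref{extthm} it extends to an automorphism, which takes $J$ to $J'$.
\end{proof}

Both alternatives are needed, as linear orders and the projective triple systems show. The theorem fails for $k=1$: a disjoint union of two or more directed edges has isomorphic $1$-cards, but it is neither $2$-monomorphic nor vertex-transitive. The threshold must depend on $r$. For example, take the ternary relation of a projective triple system and add an $n$-ary relation consisting of one enumeration of its points. This destroys all symmetry and is invisible in the cards.

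A $3$-monomorphic tournament on at least four points is a linear order, so Theorem \ref{mainthm} contains Jean's theorem for large $n$. For hypergraphs the first alternative disappears.

\begin{cor}\label{hypercor}
Let $k\geq2$. A $(k+1)$-uniform hypergraph on sufficiently many vertices has all of its $k$-cards isomorphic if and only if its automorphism group is $k$-homogeneous.
\end{cor}
\begin{proof}
A $(k+1)$-monomorphic hypergraph of this kind is complete or empty, and then every permutation is an automorphism. Otherwise Theorem \ref{mainthm} applies. The converse is clear.
\end{proof}

For $k=2$ this covers two-graphs, triple systems of every index, and the bases of matroids of rank three. For larger $k$ we can improve Pouzet's conclusion of $k$-monomorphy for every structure of bounded arity.

\begin{cor}\label{fourcor}
Let $k\geq4$. Every $(n-k)$-monomorphic structure of arity at most $r$ is $(k+1)$-monomorphic, provided that $n$ is large in terms of $k$ and $r$.
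\end{cor}
\begin{proof}
A $k$-homogeneous group of degree $n\geq\max(34,2k)$, with $k\geq4$, contains the alternating group. This follows from \cite{lw}, \cite{kantor} and the classification of $4$-transitive groups \cite{cameron}. Such a group is $(k+1)$-homogeneous, so the second alternative of Theorem \ref{mainthm} implies the first.
\end{proof}

The corollary is false for $k=2$ and $k=3$, as the lines of projective spaces over $\F_2$ and the planes of affine spaces over $\F_2$ show.

\begin{rmk}
We have not classified the structures in the first alternative of Theorem \ref{mainthm}. We expect that for $k\geq2$, every large $(n-k)$-monomorphic structure of bounded arity is chainable or has a $k$-homogeneous group. Example \ref{holeex} shows that this cannot be proved simply by extending all isomorphisms between cards.
\end{rmk}

\end{document}
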